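\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\A}{\mathbf{a}}
\newcommand{\B}{\mathbf{b}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{How to Get Within One Bit of the Minimum\\ Joint Entropy (just) by Sorting the Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\p$ and $\q$ be finite probability distributions, and let $\p\land\q$ be
their greatest lower bound under majorization. Cicalese, Gargano and Vaccaro
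proved that a coupling of $\p$ and $\q$ with entropy at most $H(\p\land\q)+1$,
and hence within one bit of the minimum, can be found in polynomial time. We give
a proof of a few lines. Sort the marginals and sample both from one uniform random
number, obtaining indices $X$ and $Y$. Then $X+Y$ determines the pair $(X,Y)$, the
index $\max\{X,Y\}$ has distribution $\p\land\q$, and $X+Y\le 2\max\{X,Y\}$. One
application of Gibbs' inequality turns the factor $2$ into one bit.

The same argument couples $k$ distributions within $\log k$ bits of the minimum,
for every $k\ge 2$.
\end{abstract}

\section{Introduction and Motivations}

The study of joint distributions with prescribed marginals, or \emph{couplings},
was begun by Hoeffding \cite{Hoeff} and Fr\'echet \cite{Frechet}. Here we are
concerned with couplings of least Shannon entropy. Given $\p=(p_1,\ldots,p_n)$ and
$\q=(q_1,\ldots,q_m)$, let $\CC(\p,\q)$ be the set of non-negative matrices with
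row sums $\p$ and column sums $\q$, and let
\[
OPT=\min_{\N\in\CC(\p,\q)}H(\N).
\]
Kocaoglu \emph{et al.} \cite{Ko} use minimum-entropy couplings to infer causal
directions, and Vidyasagar \cite{V12} uses them to define a distance between
distributions on different alphabets. Computing $OPT$ is NP-hard \cite{KSS,V12}.

The main theorem of Cicalese, Gargano and Vaccaro \cite[Theorem~2]{CGV17} (see also
\cite{CGV19}) says that one can find, in polynomial time, an $\M\in\CC(\p,\q)$ with
\begin{equation}\label{eq:goal}
H(\M)\le H(\p\land\q)+1\le OPT+1,
\end{equation}
where $\land$ is the greatest lower bound under majorization. Their algorithm cuts
each component of $\p\land\q$ into at most two parts and distributes the parts over
the matrix. The entropy bound is then immediate, and the difficulty lies in showing
that the parts can be placed so that the marginals come out right.

\smallskip
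Other proofs have appeared since. Li \cite{Li} gave a shorter splitting procedure,
related to the alias method, which builds the parts by a backward recursion. He
used it to obtain the gap $2-2^{2-k}$ for $k$ marginals, which is (\ref{eq:goal})
when $k=2$. Rossi \cite{Rossi} proved the one-bit guarantee for the greedy
algorithm of \cite{Ko}, which repeatedly matches the largest residual masses.
Further analysis of that algorithm gave the gap $\log e$ for any number of marginals
\cite{C22}, and then gaps from $OPT$ of about $0.53$ for two marginals and $1.22$
in general \cite{CKQGK}. Approximation schemes are now known as well
\cite{C25,Wang}.

\smallskip
In this paper we prove (\ref{eq:goal}) with no splitting procedure, no residual
distributions and no induction. In place of the matrix of \cite{CGV17} we use the
classical comonotone (or north-west corner) coupling of the sorted marginals. It is
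given by a closed formula, and its marginals are right by construction. The only
entropy inequality we need, both for the upper bound and for the lower bound on
$OPT$, is Gibbs' inequality. In Section~\ref{sec:more} the same proof gives the
$k$-marginal theorem of \cite{CGV17}, with $\log k$ in place of
$\lceil\log k\rceil$. Our aim is simplicity, and we do not improve on the later
guarantees just mentioned.

\smallskip
The work closest to ours is that of Yadav and Shkel \cite{YS}, who study the same
coupling in order to prove subadditivity of entropies on the majorization lattice.
They show that $\p\land\q$ is an aggregation of it, which is the content of
Fact~\ref{fact:quantile}(c) below. They also use its staircase-shaped support, with
at most $a+b-1$ non-zero entries in the top left $a\times b$ block, to show that it
majorizes the independent coupling. Thus both structural properties that we use are
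known. The lower bound of Lemma~\ref{lem:lower} comes from \cite{CGV17}, and so does
the idea of comparing a coupling with the vector obtained by halving every component
of $\p\land\q$. What we add is the observation that these ingredients already give
(\ref{eq:goal}) for the comonotone coupling. To our knowledge this has not been
recorded before.

\section{Mathematical Preliminaries}

Logarithms are in base $2$. Let $\PP_n$ be the set of probability vectors
$\A=(a_1,\ldots,a_n)$ with $a_1\ge\cdots\ge a_n\ge 0$. Reordering a distribution or
appending zeros to it does not change its entropy, so we take $\p,\q\in\PP_n$, and
we append zeros whenever vectors of different lengths are compared. Partial sums are
written with capital letters: $A_j=a_1+\cdots+a_j$ and $A_0=0$, and likewise $B_j$,
$P_j$ and $Q_j$.

\begin{definition}[\cite{MO,CV}]\label{def:maj}
For $\A,\B\in\PP_n$ we write $\A\preceq\B$ ($\A$ is \emph{majorized} by $\B$) if
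$A_j\le B_j$ for all $j$. The vector $\p\land\q$ is the one whose $j$-th partial
sum is $\min\{P_j,Q_j\}$, for $j=1,\ldots,n$.
\end{definition}

A vector lies in $\PP_n$ exactly when its partial sums form a non-decreasing concave
sequence going from $0$ to $1$. A pointwise minimum of such sequences is again such
a sequence. Hence $\p\land\q\in\PP_n$, and by its definition it is the greatest
lower bound of $\p$ and $\q$ with respect to $\preceq$.

Throughout, $U$ is uniformly distributed on $(0,1]$. The \emph{quantile function} of
$\A\in\PP_n$ is $f_\A(u)=\min\{j: u\le A_j\}$, for $u\in(0,1]$. Thus
\begin{equation}\label{eq:quantile}
f_\A(u)\le j\quad\Longleftrightarrow\quad u\le A_j ,
\end{equation}
and the following properties are read off from (\ref{eq:quantile}).

\begin{fact}\label{fact:quantile}
\emph{(a)} $f_\A$ is non-decreasing, and $f_\A(U)$ has distribution $\A$.
\emph{(b)} If $\A\preceq\B$ then $f_\B\le f_\A$.
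\emph{(c)} $f_{\p\land\q}=\max\{f_\p,f_\q\}$.
\end{fact}

We recall Gibbs' inequality \cite{CT}: if $W$ takes values in $\{1,\ldots,N\}$ and
$(w_1,\ldots,w_N)$ is any probability vector, then $H(W)\le\E\log(1/w_W)$. We use it
in the following form.

\begin{lemma}\label{lem:gibbs}
Let $Z$ have distribution $\z\in\PP_n$, let $k$ be a positive integer, and let $W$
be an integer-valued random variable with $1\le W\le kZ$. Then
$H(W)\le H(Z)+\log k$.
\end{lemma}
\begin{IEEEproof}
The numbers $w_r=z_{\lceil r/k\rceil}/k$, for $r=1,\ldots,kn$, sum to $1$. Since
$\lceil W/k\rceil\le Z$ and $\z$ is non-increasing, we have $w_W\ge z_Z/k$. Therefore
\[
H(W)\le\E\log\frac{1}{w_W}\le\E\log\frac{k}{z_Z}=H(Z)+\log k .
\]
\end{IEEEproof}

The case $k=1$, which amounts to the Schur-concavity of entropy, gives the lower
bound of \cite{CGV17}. We include the proof for completeness.

\begin{lemma}\label{lem:lower}
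Every $\N\in\CC(\p,\q)$ satisfies $H(\N)\ge H(\p\land\q)$.
\end{lemma}
\begin{IEEEproof}
Let $\A$ list the entries of $\N$ in non-increasing order. The $j$ largest entries
lie in at most $j$ rows and in at most $j$ columns, so $A_j\le\min\{P_j,Q_j\}$.
Hence $\A\preceq\p\land\q$, and $f_{\p\land\q}\le f_\A$ by
Fact~\ref{fact:quantile}(b). Apply Lemma~\ref{lem:gibbs} with $k=1$,
$W=f_{\p\land\q}(U)$ and $Z=f_\A(U)$.
\end{IEEEproof}

\section{Approximating $OPT$ Within One Bit}

Algorithm~\ref{algo} writes down the joint distribution of
\[
X=f_\p(U)\qquad\text{and}\qquad Y=f_\q(U).
\]

\begin{algorithm}[ht]
\small
\textsc{Sorted-Comonotone-Coupling}$(\p,\q)$\\
\textbf{Input:} $\p,\q\in\PP_n$\\
\textbf{Output:} a matrix $\M=[m_{ij}]\in\CC(\p,\q)$
\begin{algorithmic}[1]
\STATE compute the partial sums $P_0,\ldots,P_n$ and $Q_0,\ldots,Q_n$
\FOR{$i,j=1,\ldots,n$}
\STATE $m_{ij}\leftarrow\max\bigl\{0,\ \min\{P_i,Q_j\}-\max\{P_{i-1},Q_{j-1}\}\bigr\}$
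\ENDFOR
\end{algorithmic}
\caption{The comonotone coupling of the sorted marginals}
\label{algo}
\end{algorithm}

Indeed, $m_{ij}$ is the length of $(P_{i-1},P_i]\cap(Q_{j-1},Q_j]$, which is
$\Pr\{X=i,Y=j\}$. So $\M\in\CC(\p,\q)$ by Fact~\ref{fact:quantile}(a). The algorithm
performs $O(n^2)$ additions, subtractions and comparisons. It remains to bound the
entropy.

\begin{theorem}\label{thm:main}
Let $\p,\q\in\PP_n$. The coupling $\M\in\CC(\p,\q)$, computed by
Algorithm~\ref{algo} in $O(n^2)$ time, satisfies
\[
H(\M)\le H(\p\land\q)+1\le OPT+1 .
\]
\end{theorem}
\begin{IEEEproof}
Both $X$ and $Y$ are non-decreasing functions of $U$, so two values of $U$ that give
the same sum $X+Y$ give the same pair $(X,Y)$. Hence $H(\M)=H(X+Y)$. By
Fact~\ref{fact:quantile}, $Z=\max\{X,Y\}$ has distribution $\p\land\q\in\PP_n$.
Since $X+Y\le 2Z$, Lemma~\ref{lem:gibbs} gives
\[
H(\M)=H(X+Y)\le H(Z)+1=H(\p\land\q)+1 .
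\]
The second inequality of the theorem is Lemma~\ref{lem:lower}.
\end{IEEEproof}

\subsection{Why Algorithm~\ref{algo} works: an informal description}

Cut $(0,1]$ at all the points $P_i$ and $Q_j$. The lengths of the resulting pieces
are the non-zero entries of $\M$. There are at most $2n-1$ of them, and they can be
listed, with their positions, in $O(n)$ operations by merging the two lists of
partial sums. This is the north-west corner rule.

Put $\z=\p\land\q$. To the left of the point $z_1+\cdots+z_j=\min\{P_j,Q_j\}$, each
marginal makes fewer than $j$ cuts. Hence $\M$ needs fewer than $2j$ entries to
collect the mass that $\z$ collects with $j$ entries, and doubling the number of
entries costs at most one bit. Unlike in \cite{CGV17}, a single $z_j$ may well be
cut into more than two pieces; see the Appendix. Only the cumulative count matters,
and this is why the pieces never have to be rearranged.

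\subsection{The constant is tight for Algorithm~\ref{algo}}

For $n\ge 2$ take $\p=(\frac1n,\ldots,\frac1n)$ and
$\q=(\frac{3}{2n},\frac1n,\ldots,\frac1n,\frac{1}{2n})$ in $\PP_n$. Then
$\p\land\q=\p$. The matrix $\M$ has one entry $\frac1n$ and $2n-2$ entries
$\frac1{2n}$, so $H(\M)=\log n+1-\frac1n$. Another coupling puts mass $\frac1n$ at
$(i,i)$ for $i<n$, and mass $\frac1{2n}$ at each of $(n,1)$ and $(n,n)$. Its entropy
is $\log n+\frac1n$. Thus both $H(\M)-H(\p\land\q)$ and $H(\M)-OPT$ tend to $1$ as
$n\to\infty$.

\section{Extending the Proof to $k$ Distributions}\label{sec:more}

Let $\p^{(1)},\ldots,\p^{(k)}\in\PP_n$, with partial sums $P^{(i)}_j$. Their greatest
lower bound $\z=\p^{(1)}\land\cdots\land\p^{(k)}\in\PP_n$ has partial sums
$\min_i P^{(i)}_j$. The authors of \cite{CGV17} treat this case by coupling
distributions two at a time along a binary tree. Here we can couple all of them at
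once.

\begin{theorem}\label{thm:k}
Let $k\ge 2$, and let $\M$ be the joint distribution of $X_i=f_{\p^{(i)}}(U)$,
$i=1,\ldots,k$. Then $\M$ is a coupling of $\p^{(1)},\ldots,\p^{(k)}$, its non-zero
entries can be listed with their positions in $O(k^2n)$ time, and for every coupling
$\N$ of the same distributions,
\[
H(\M)\le H(\z)+\log k\le H(\N)+\log k .
\]
\end{theorem}
\begin{IEEEproof}
The marginals are right by Fact~\ref{fact:quantile}(a). The points $P^{(i)}_j$ cut
$(0,1]$ into at most $k(n-1)+1$ pieces, whose lengths are the non-zero entries of
$\M$. Merging the $k$ lists of partial sums produces each piece, together with the
value of $(X_1,\ldots,X_k)$ on it, in $O(k)$ operations.

All the $X_i$ are non-decreasing in $U$, so $W=X_1+\cdots+X_k$ determines
$(X_1,\ldots,X_k)$. By Fact~\ref{fact:quantile}, $Z=\max_i X_i$ has distribution
$\z$. Since $W\le kZ$, Lemma~\ref{lem:gibbs} gives $H(\M)=H(W)\le H(\z)+\log k$.

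Finally, the $j$ largest entries of $\N$ involve at most $j$ values of the $i$-th
coordinate, so their sum is at most $P^{(i)}_j$ for every $i$. The sorted entries of
$\N$ are therefore majorized by $\z$, and $H(\z)\le H(\N)$ follows as in
Lemma~\ref{lem:lower}.
\end{IEEEproof}

\appendix[A Numerical Example]

Take $\p=(0.55,\,0.15,\,0.1,\,0.1,\,0.1)$ and $\q=(0.25,\,0.25,\,0.25,\,0.2,\,0.05)$,
so that $\z=\p\land\q=(0.25,\,0.25,\,0.25,\,0.15,\,0.1)$. Algorithm~\ref{algo}
returns
\[
\M=\begin{pmatrix}
0.25&0.25&0.05&0&0\\
0&0&0.15&0&0\\
0&0&0.05&0.05&0\\
0&0&0&0.1&0\\
0&0&0&0.05&0.05
\end{pmatrix}.
\]
Along the staircase of non-zero entries, the random variables in the proof of
Theorem~\ref{thm:main} take the following values.
\[
\begin{array}{c|ccccccccc}
\text{mass}&0.25&0.25&0.05&0.15&0.05&0.05&0.1&0.05&0.05\\ \hline
X&1&1&1&2&3&3&4&5&5\\
Y&1&2&3&3&3&4&4&4&5\\
X+Y&2&3&4&5&6&7&8&9&10\\
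Z&1&2&3&3&3&4&4&5&5
\end{array}
\]
The values of $X+Y$ are distinct and never exceed $2Z$, although $z_3$ is cut into
three pieces. Here $H(\z)\approx 2.243$ and $H(\M)\approx 2.823$.

\end{document}
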